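# Time-uniform concentration for particle filters and smoothers without strong mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douc, Garivier, Moulines and Olsson proved a time-uniform Hoeffding inequality for particle smoothers, assuming that the transition density is bounded above and below. We prove the same inequality on noncompact spaces. We also treat unbounded stationary observations, for which we obtain nonasymptotic bounds of order $N^{-1/2}$ whose constants are stationary functions of the data. The algorithms are not modified. The results cover the bootstrap filter and its backward smoother in linear Gaussian and stochastic volatility models.

## 1. Previous results and what is new

Let $\phi_{s|T}$ be the law of the hidden state at time $s$ given the observations up to time $T$. Let $\phi^N_{s|T}$ be its forward filtering backward smoothing estimate with $N$ particles. Throughout, $h$ is measurable with values in $[0,1]$, and
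$$\Delta^N_{s,T}(h)=|\phi^N_{s|T}(h)-\phi_{s|T}(h)| .$$
Theorem 11 of [1] gives a constant $K$ such that
$$\mathbb P\big(\Delta^N_{s,T}(h)>\epsilon\big)\le K e^{-N\epsilon^2/K}\qquad\text{for all }N,\ s\le T,\ h,\ \epsilon>0. \tag{1}$$
It assumes *strong mixing*: the transition density satisfies $0<\sigma_-\le m\le\sigma_+$ everywhere. This excludes even a Gaussian autoregression, and [1] leaves the noncompact case open. The best results I know without strong mixing are the following.

- Van Handel [2] proves uniform consistency of the filter in time average, under a tightness assumption and with no rate.
- Whiteley [3] and Douc, Moulines and Olsson [4] control the *asymptotic* variance of the filter uniformly in time, the latter for stationary observations. Jasra [5] bounds the asymptotic variance of the backward smoother. These results let $N\to\infty$ first.
- Caffarel, Del Moral and de Montella [6] prove time-uniform $L^p$ convergence of the filter particles. Their Lyapunov conditions are uniform in time, and require the likelihood to decrease with the Lyapunov function outside a compact set.
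- Del Moral and Gerber [7] bound the largest filter error up to time $T$, with probability $1-q$, by $Cz\log(1+1/z)$, where $z^2=(1+\log(T/q))/N$. They allow unstable dynamics. Their bound grows with $T$, and for data generated by the model their compatibility condition holds only on finite horizons.

Other time-uniform rates concern modified algorithms, as in [8], or continuous-time systems without observations, as in [9].

The new results are these.

1. Inequality (1) holds without strong mixing (Theorem 1). This contains [1, Theorem 11]. It covers every stable observable linear Gaussian model with nondegenerate noise and any bounded observation sequence.
2. For stationary observations, the filter and the smoother satisfy nonasymptotic time-uniform bounds at the Monte Carlo rate (Theorem 2a). To my knowledge this is new even for the bootstrap filter in the scalar Gaussian model.
3. Within our class of models, tightness, uniform consistency and the uniform rate $N^{-1/2}$ are equivalent (Theorem 2b).
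4. Geometric ergodicity of the signal alone does not imply (1) (Proposition 8).

The telescoping decomposition is taken from [1]. Section 3 adapts the two-copy argument of [10, 11] and the block condition of [4]. Using tightness as a hypothesis follows [2]. The main new step is to control the random backward kernels through a $U$-statistic that behaves like a subcritical branching process.

## 2. Setting and results

The signal takes values in a Polish space $\mathbb X$. It has initial law $\chi$ and kernel $M(x,dz)=m(x,z)\nu(dz)$. The likelihoods are $g_t>0$. Put
$$Q_t(x,dz)=M(x,dz)g_t(z),\qquad Q_{t,u}=Q_{t+1}\cdots Q_u,\qquad Q_{t,t}=\mathrm{Id}.$$
Then $\phi_{s|T}(h)=\chi(g_0Q_{0,s}(hQ_{s,T}1))/\chi(g_0Q_{0,T}1)$. The filter is $\phi_t=\phi_{t|t}$.

We use the auxiliary particle filter of [1]. At time $0$, draw $\xi_0^1,\dots,\xi_0^N$ independently from a law $p_0$, with weight function $\omega_0=g_0\,d\chi/dp_0$. At time $t\geq1$, independently for each $i$:

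- draw $x$ from the law proportional to $\vartheta_t\phi^N_{t-1}$;
- draw $\xi^i_t$ with density $p_t(x,\cdot)$;
- set $\omega^i_t=\omega_t(x,\xi^i_t)$, where $\omega_t(x,z)=m(x,z)g_t(z)/(\vartheta_t(x)p_t(x,z))$.

Here $\phi^N_t$ is the probability measure proportional to $\sum_i\omega_t^i\delta_{\xi^i_t}$. The smoother is
$$\phi^N_{s|T}=\phi^N_TB_{T-1}\cdots B_s,\qquad B_t(z,dx)=\frac{\phi^N_t(dx)\,m(x,z)}{\phi^N_t(m(\cdot,z))}.$$
The bootstrap filter has $p_0=\chi$, $\vartheta_t=1$ and $p_t=m$.

Multiplying $g_t$ or $\vartheta_t$ by a constant changes none of these probability measures. After such a rescaling, we assume the following throughout.

**(A1)** $m\le\sigma_+$. There are measurable sets $D=C_1\subset C_2\subset\cdots$ with union $\mathbb X$ and $\kappa_j:=\inf_{C_j\times C_j}m/(2\sigma_+)>0$.

**(A2)** $0<\vartheta_t\le1$ and $0<\omega_t\le1$. For some constant $\Upsilon$, we have $\vartheta_t(x)p_t(x,z)\le\Upsilon m(x,z)$ whenever $z\notin D$.

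The bootstrap and fully adapted filters satisfy (A2) when $g_t\le1$. Note that (A2) gives $Q_t1\le\vartheta_t\le1$ and $\chi(g_0)\le 1$.

Let $c_t\in(0,1]$ satisfy $c_0\le\chi(g_01_D)$ and $c_t\le\inf_{x\in D}Q_t(x,D)$ for $t\ge1$. Define
$$\alpha_t(j,r)=\big\|Q_t\big(1_{C_j^c}\,Q_{t,t+r-1}1\big)\big\|_\infty .$$
This is small when $r$ consecutive observations penalize states outside $C_j$. For instance, $\alpha_t(j,1)\le\sup_{C_j^c}g_t$. We consider two regimes.

**(U) Uniform.** The $g_t$ are deterministic, $\inf_tc_t>0$, and $\lim_j\sup_{t\ge1}\alpha_t(j,r)=0$ for some $r$.

**(S) Stationary.** We have $g_t=g(\cdot,Y_t)$ and $c_t=c(Y_t)$, where $(Y_t)_{t\in\mathbb Z}$ is stationary and ergodic. Moreover $\mathbf E\log c_0>-\infty$, and almost surely $\lim_j\alpha_0(j,r)=0$ for some $r$.

In (S) the model may be misspecified, and all objects above are assumed to depend measurably on $Y$. The symbols $\mathbf P,\mathbf E$ refer to $Y$, while $\mathbb P,\mathbb E$ refer to the algorithm with $Y$ fixed. A *stationary sequence* means $K_t=K((Y_{t+u})_{u\in\mathbb Z})$ with $K$ measurable and almost surely finite.

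Let $\pi^N_t(j)=\mathbb P(\phi^N_t(C_j)<1/j)$, with $\pi_t^N=0$ for $t<0$. This is nonincreasing in $j$. We use two tightness properties of the particle cloud, which are verified in Section 6.

**(ET)** There are positive integers $J_t$, constant in (U) and stationary in (S), such that $\pi_t^N(J_t)\le J_te^{-N/J_t}$ for all $t,N$.

**(T)** $\lim_j\limsup_N\sup_t\mathbf E\,\pi^N_t(j)=0$.

**Theorem 1.** In regime (U), inequality (1) holds for some $K$ if and only if (ET) holds.

Under the hypotheses of [1, Theorem 11], take every $C_j=\mathbb X$. Then $\alpha_t=0$ and $\pi^N_t=0$, so that theorem is a special case.

**Theorem 2.** Consider regime (S).

**(a)** Assume (ET). There is a stationary sequence $K_s$ such that, almost surely, for all $N,s,h,\epsilon$,
$$\mathbb P\big(\Delta^N_{s,s}(h)>\epsilon\big)\le K_se^{-N\epsilon^2/K_s}. \tag{2}$$
For every $p\ge1$ there is a stationary sequence $K_s$ such that, almost surely, for all $N$, $s\le T$, $h,\epsilon$,
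$$\mathbb P\big(\Delta^N_{s,T}(h)>\epsilon\big)\le K_s\big(e^{-N\epsilon^2/K_s}+N^{-p}\big),\qquad \mathbb E\big[\Delta^N_{s,T}(h)^p\big]\le K_sN^{-p/2}. \tag{3}$$
Conversely, (2) implies (ET).

**(b)** The following are equivalent:

- property (T);
- $\lim_N\sup_t\mathbf E\mathbb E\,\Delta^N_{t,t}(h)=0$ for every $h$;
- $\lim_{x\to\infty}\ \sup_{N,\,s\le T,\,h}\ \mathbf E\,\mathbb P\big(\sqrt N\Delta^N_{s,T}(h)>x\big)=0$.

The backward simulation estimator of [1] averages $N$ conditionally independent draws from $\phi^N_{s|T}$. By Hoeffding's inequality it satisfies the same upper bounds, with larger constants.

**Corollary 3.** Let $X_t=FX_{t-1}+\zeta_t$ in $\mathbb R^d$, with $\zeta_t\sim\mathcal N(0,\Sigma)$, $\Sigma>0$, and $\chi$ Gaussian. Use the bootstrap filter.

1. Let $Y_t=HX_t+\mathcal N(0,I)$. Suppose that $(F,H)$ is observable and $F$ has spectral radius less than $1$, or that $F=H=I$. Then (1) holds for every bounded observation sequence.
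2. In the same model, suppose that $H$ is injective and $|HFx|\le a|Hx|$ for some $a<1$. This includes all scalar models with $|F|<1$ and $H\neq0$. Then (2) and (3) hold for stationary ergodic data with $\mathbf E|Y_0|^2<\infty$.
3. Let $d=1$, $0\le F<1$ and $Y_t=e^{X_t/2}\mathcal N(0,1)$ (stochastic volatility). Then (2) and (3) hold for stationary ergodic data with $\mathbf E[Y_0^2+|\log Y_0^2|]<\infty$.
4. Let $Y_t$ be $HX_t$ plus Student noise, with $(F,H)$ observable and $F$ of spectral radius less than $1$. Then the statements in Theorem 2(b) hold for stationary ergodic data with $\mathbf E\log(1+|Y_0|)<\infty$.

Parts 2–4 include data generated by the stationary model itself.

With $Y_t\equiv0$, part 1 concerns diffusion Monte Carlo for a harmonic oscillator. It is conjectured in [6] that stability of the free motion is necessary and sufficient for time-uniform convergence. Part 1 proves sufficiency for these oscillators, with multinomial selection and bounded test functions. The case $F=I$ shows that exponential stability is not necessary.

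## 3. Estimates for the exact model

In regime (U), *tempered* means constant. In regime (S), it means stationary, at least $1$, and satisfying $\log K_t=o(|t|)$ almost surely.

Sums, products and shifts of tempered sequences are tempered. So is
$$K_s^{[\delta]}=\sup_te^{-\delta|t-s|}K_t\qquad(\delta>0),$$
because $K_t\le Be^{\delta'|t|}$ with $\delta'<\delta$ implies $K_s^{[\delta]}\le Be^{\delta'|s|}$.

If $u_t$ is stationary and integrable with mean less than $\Lambda$, there is a tempered $K$ with
$$u_{t+1}+\dots+u_{t+k}\le\Lambda k+\log K_t\qquad(k\ge0). \tag{4}$$
Indeed, for each $\delta>0$ the ergodic theorem bounds the sum by $k\mathbf Eu_0+\delta(|t|+|t+k|)+B_\delta$, with $B_\delta$ finite. For small $\delta$ this is at most $\Lambda k+2\delta|t|+B_\delta$. So the smallest admissible $K_t$ is tempered.

**Lemma 4.** In either regime there are an index $j$, a number $\rho\in(0,1)$ and a tempered $K$ with the following properties. Write $C=C_j$, $\kappa=\kappa_j$ and $\ell=1_D+\kappa1_{C\setminus D}$.

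**(i)** We have $c_t\ge1/K_t$, and $Q_t1_D\ge c_t\ell$ for $t\geq 1$. There are functions $1\le U_t\le K_t$ such that $R_t(\mu):=\mu(U_t)/\mu(\ell)$ satisfies
$$R_t(\mu Q_t)\le\tfrac18R_{t-1}(\mu)+K_t \tag{5}$$
for every nonzero finite measure $\mu$. Also $\phi_t(D)\ge\phi_{t-1}Q_t(D)\ge1/K_t$, where $\phi_{-1}Q_0$ means $g_0\chi$.

**(ii)** Fix any $T$. For $t\le T$ there are positive multiples $\psi_t$ of $Q_{t,T}1$ and $\bar Q_t$ of $Q_t$ with
$$\bar Q_t\psi_t=\psi_{t-1},\qquad \ell\le\psi_t\le K_t.$$
There are also functions $\Psi_t:\mathbb X^2\to[1,K_t]$ such that, for every antisymmetric function $F$ and every antisymmetric finite signed measure $\Gamma$ on $\mathbb X^2$,
$$|F|\le\Psi_t\ \Longrightarrow\ |\bar Q_t^{\otimes2}F|\le\rho^2\Psi_{t-1},\qquad\quad |\Gamma\bar Q_t^{\otimes2}|(\Psi_t)\le\rho^2|\Gamma|(\Psi_{t-1}). \tag{6}$$

*Proof.* The tempered sequence $K$ may increase from line to line. It never depends on $T$.

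**Visits outside $C$.** By (4), or trivially in (U), there is $\Lambda>0$ with
$$c_{t,k}:=c_{t+1}\cdots c_{t+k}\ge e^{-\Lambda k}/K_t.$$
Define $z$ by $(1+z)^{1/8}=16e^{2\Lambda+1}$. Choose $r$ and then $j$ so that $\log(1+z\alpha_t(j,r)^{1/r})$ has supremum less than $1$ in (U), or mean less than $1$ in (S).

This is possible in (S) because $\alpha_t\le1$ is nonincreasing in $j$ and $r$. The limit of the mean as $j\to\infty$ is therefore at most $\log(1+z)\,\mathbf P(\lim_j\alpha_0(j,r)>0)$, which tends to $0$ as $r\to\infty$.

Let $\mathbb Q^x_{t,k}$ be the subprobability measure on paths $(x_{t+1},\dots,x_{t+k})$ generated by $Q_{t+1},\dots,Q_{t+k}$ from $x$. Let $n_k$ count the coordinates outside $C$.

Take $I\subset\{t+1,\dots,t+k-r+1\}$, and let $I'$ be its intersection with one residue class modulo $r$. The blocks $[u,u+r-1]$, $u\in I'$, are disjoint. Hence
$$\mathbb Q^x_{t,k}(x_u\notin C\text{ for all }u\in I)\le\prod_{u\in I'}\alpha_u .$$
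The geometric mean over the $r$ classes gives the bound $\prod_{u\in I}\alpha_u^{1/r}$. Expanding $\prod_u(1+z1_{C^c}(x_u))$ and using (4),
$$\mathbb Q^x_{t,k}\big[(1+z)^{n_k}\big]\le(1+z)^{r-1}\prod_{u=t+1}^{t+k}(1+z\alpha_u^{1/r})\le K_te^k .$$
Markov's inequality now gives
$$\sup_x\mathbb Q^x_{t,k}(n_k\ge k/8)\le K_t16^{-k}c_{t,k}^2. \tag{7}$$

**Part (i).** By (A1), for $f\ge0$, $x\in C$ and any $x'$,
$$Q_t(1_Cf)(x)\ge\kappa\,Q_t(1_Cf)(x'). \tag{8}$$
This gives $Q_t1_D\ge c_t\ell$. Put
$$O_{t,k}(x)=\mathbb Q^x_{t,k}(n_k=k),\qquad U_t=\sum_{k\ge0}8^kO_{t,k}/c_{t,k}.$$
Then $1\le U_t\le K_t$ by (7), and $U_{t-1}=1+(8/c_t)Q_t(1_{C^c}U_t)$. Since $1_C\le\ell/\kappa$,
$$Q_tU_t\le\tfrac18c_tU_{t-1}+K_tQ_t\ell. \tag{9}$$
Together with $Q_t\ell\ge c_t\ell$, this proves (5).

We have $R_0(\phi_0)\le K_0^2$, so (5) gives $R_t(\phi_t)\le\sum_{u\le t}8^{u-t}K_u^2$. The right side is tempered. The last claim of (i) follows from $\phi_{t-1}Q_t(D)\ge c_t/R_{t-1}(\phi_{t-1})$.

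**The functions $\psi_t$.** Let $\beta_t=Q_{t,T}1$ and $b_t=\inf_C\beta_t/\ell$. Then $b_T=1$ and $b_{t-1}\ge c_tb_t$. Set $\psi_t=\beta_t/b_t\ge\ell$ and $\bar Q_t=(b_t/b_{t-1})Q_t$.

By (8), $Q_u(1_C\beta_u)\le b_{u-1}/\kappa$ everywhere. Decomposing paths at their first visit to $C$ after time $t$ gives
$$\beta_t\le\kappa^{-1}\sum_{k=0}^{T-t}O_{t,k}\,b_{t+k}\le b_tU_t/\kappa .$$
Thus $\psi_t\le K_t$.

From (9), $\bar Q_tU_t\le U_{t-1}/8+K_t\psi_{t-1}$. Iterating,
$$\bar Q_{t,t+k}1\le U_t+2\psi_t\max_{0\le i\le k}K_{t+i}\le3K_tK_t^{[\delta]}e^{\delta k}\qquad(\delta>0). \tag{10}$$

**The functions $\Psi_t$.** Define a nonnegative kernel on $\mathbb X^2$ by
$$\tilde Q_t((x,x'),dz\,dz')=\Big(\frac{b_t}{b_{t-1}}\Big)^2\big[m(x,z)m(x',z')-\kappa^2\sigma_+^21_{C^4}(x,x',z,z')\big]g_t(z)g_t(z')\nu(dz)\nu(dz').$$
The part removed from $\bar Q_t^{\otimes2}$ is $1_{C\times C}(x,x')$ times a finite symmetric measure. Therefore $\bar Q_t^{\otimes2}F=\tilde Q_tF$ and $\Gamma\bar Q_t^{\otimes2}=\Gamma\tilde Q_t$ for bounded antisymmetric $F$ and antisymmetric $\Gamma$.

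Also $\tilde Q_t\le(1-\kappa^21_{C^4})\bar Q_t^{\otimes2}$. If two paths both have $n_k<k/8$, at least $k/2-1$ of their joint transitions lie in $C^4$. For the remaining pairs of paths, use (7) and $b_{t+k}/b_t\le1/c_{t,k}$. This gives
$$\tilde Q_{t,t+k}1\le(1-\kappa^2)^{k/2-1}\|\bar Q_{t,t+k}1\|_\infty^2+2K_t16^{-k}.$$
By (10) with $\delta$ small, this is at most $K_t\rho^{3k}$ for a deterministic $\rho<1$. Set
$$\Psi_t=\sum_{k=0}^{T-t}\rho^{-2k}\tilde Q_{t,t+k}1.$$
Then $1\le\Psi_t\le K_t$ and $\tilde Q_t\Psi_t\le\rho^2\Psi_{t-1}$, which proves (6). ∎

## 4. The main inequality

The next result bounds the error using tightness of the cloud at just one earlier time.

Fix $\eta>0$ with $e^{2\eta}\le2$ and $e^{3\eta}\le1/\rho$. Put $\delta_*=\min\{1/3,\ \log(1/\rho)/1000\}$. Enlarge $K_t$ so that it exceeds a sufficiently large constant depending only on $\rho,\eta,\kappa,\Upsilon$. Any such constant below can then be absorbed into one factor of $A$. The exponents are not optimized.

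**Proposition 5.** Fix $s\le T$, $j\ge1$ and $\delta\in[0,\delta_*]$. Let $A$ satisfy
$$A_t:=Ae^{\delta|t-s|}\ge(j/\kappa_j)K_t\qquad\text{for all }t\ge0.$$
Let $n\ge1$ be an integer, let $\bar A=Ae^{\delta n}$, and suppose that $\bar A^{20}\rho^n\le\epsilon\le1$. Then
$$\mathbb P\big(\Delta^N_{s,T}(h)>\epsilon\big)\le\pi^N_{s-n-1}(j)+8e^{-N\epsilon^2/A^{21}}+30n\,e^{-N\epsilon^{5/4}/\bar A^{32}}+1_{\{T>s+n\}}\frac{N\bar A^{18}\rho^n}{\epsilon}. \tag{11}$$

*Proof.* The bound is trivial for $N=1$, so let $N\ge2$. Put $t_0=(s-n)^+$ and $t_1=\min(T,s+n)$. Let $(\mathcal F_t)$ be the filtration of the algorithm, with $\mathcal F_{-1}$ trivial. Define
$$\mu_t=\phi^N_{t-1}Q_t,\qquad\gamma_t=\phi^N_{t-1}(\vartheta_t)\,\frac1N\sum_i\omega_t^i\delta_{\xi^i_t}.$$
For $t=0$, take $\mu_0=g_0\chi$ and omit the prefactor in $\gamma_0$. Then $\gamma_t$ is proportional to $\phi_t^N$. Given $\mathcal F_{t-1}$, it is the average of $N$ i.i.d. point masses, each of weight at most $1$ and with mean $\mu_t$.

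**Step 1: the cloud stays localized.** Let $G_{t_0-1}=\{\mu_{t_0}(D)\ge1/A_{t_0}\}$. This event is certain if $t_0=0$. Otherwise $\mu_{t_0}(D)\ge\kappa_jc_{t_0}\phi^N_{t_0-1}(C_j)$. In both cases $\mathbb P(G_{t_0-1}^c)\le\pi^N_{s-n-1}(j)$.

For $t_0\le t\le t_1$, let
$$G_t=G_{t-1}\cap\big\{e^{-\eta}\le\gamma_t(f)/\mu_t(f)\le e^\eta\ \text{ for }f=\ell,\ U_t,\ \psi_t\big\}.$$
We claim that $R_t(\mu_t)\le2A_t^2$ on $G_{t-1}$. This is clear for $t=t_0$. If it holds at $t$, then $R_t(\phi_t^N)\le4A_t^2$ on $G_t$. By (5) and $e^{2\delta}\le2$,
$$R_{t+1}(\mu_{t+1})\le A_t^2/2+A_{t+1}\le2A_{t+1}^2.$$
This proves the claim. Using $Q_t1_D\ge c_t\ell$, we obtain
$$\phi^N_t(\ell)\ge1/(4A_t^2)\ \text{ on }G_t,\qquad\mu_t(D)\ge A_t^{-4}\ \text{ on }G_{t-1}. \tag{12}$$
The second bound also holds for $t=t_1+1$.

The three test functions lie between $1_D$ and $A_t$. So Hoeffding's inequality gives
$$\mathbb P(G_{t-1}\setminus G_t)\le6e^{-N/\bar A^{11}}.$$

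**Step 2: telescoping.** Define
$$h_t=\frac{Q_{t,s}(hQ_{s,T}1)}{Q_{t,T}1}\quad(t\le s),\qquad h_t=B_{t-1}h_{t-1}\quad(t>s).$$
Each $h_t$ is $\mathcal F_{t-1}$-measurable with values in $[0,1]$. The definitions give
$$\bar Q_t(\psi_th_t)=\psi_{t-1}h_{t-1}\quad(1\le t\le s),\qquad h_t\mu_t=(h_{t-1}\phi^N_{t-1})Q_t\quad(t>s). \tag{13}$$
Set $\bar h_t=\gamma_t(\psi_th_t)/\gamma_t(\psi_t)$ and $\bar h_{-1}=\phi_{s|T}(h)$. Then $\bar h_T=\phi^N_{s|T}(h)$. By (13), $\bar h_{t-1}=\mu_t(\psi_th_t)/\mu_t(\psi_t)$. Put
$$f_t=\frac{\psi_t(h_t-\bar h_{t-1})}{\mu_t(\psi_t)},\qquad v_t=\mu_t|f_t|.$$
Then
$$\mu_t(f_t)=0,\qquad|f_t|\le A_t^5\ \text{ on }G_{t-1},\qquad|\bar h_t-\bar h_{t-1}|\le2|\gamma_t(f_t)|\ \text{ on }G_t. \tag{14}$$
Write $\partial h_t(x,x')=h_t(x)-h_t(x')$ and $F_t=(\psi_t\otimes\psi_t)\,\partial h_t$. By Jensen's inequality,
$$v_t\le\mu_t^{\otimes2}|F_t|\,/\,\mu_t(\psi_t)^2. \tag{15}$$

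**Step 3: times up to $s$.** For $t\le s$, (13) gives $F_{t-1}=\bar Q_t^{\otimes2}F_t$. Since $|F_s|\le A^2\Psi_s$, (6) yields $|F_t|\le A_t^3\rho^{2(s-t)}$. Hence
$$v_t\le A_t^{11}\rho^{s-t}\qquad\text{on }G_{t-1},\quad t_0\le t\le s. \tag{16}$$
With $\mu=\phi_{t_0-1}Q_{t_0}$ we have $\bar h_{-1}=\mu(\psi_{t_0}h_{t_0})/\mu(\psi_{t_0})$. So, on $G_{t_0-1}$,
$$|\bar h_{t_0-1}-\bar h_{-1}|=\frac{|(\mu_{t_0}\otimes\mu)(F_{t_0})|}{\mu_{t_0}(\psi_{t_0})\,\mu(\psi_{t_0})}\le\bar A^5\rho^n\le\epsilon/4 \tag{17}$$
when $t_0>0$. When $t_0=0$ the left side vanishes.

**Step 4: times after $s$.** For $s\le t\le t_1$, define
$$S_t(\mu)=\frac{\mu^{\otimes2}(\Psi_t|\partial h_t|)}{\mu(\psi_t)^2},\qquad Z_t=1_{G_t}S_t(\gamma_t).$$
The functional $S_t$ is invariant under scaling of $\mu$, and $Z_s\le A^{10}$.

Let $t>s$ and $\Gamma=\partial h_{t-1}\,(\phi^N_{t-1})^{\otimes2}$. This measure is antisymmetric, and $\Gamma Q_t^{\otimes2}=\partial h_t\,\mu_t^{\otimes2}$ by (13). Thus (6) and (15) give, on $G_{t-1}$,
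$$S_t(\mu_t)\le\rho^2Z_{t-1},\qquad v_t\le\rho^2A_t^2Z_{t-1}. \tag{18}$$

On $G_{t-1}$ we also have $Z_t\le e^{2\eta}\gamma_t^{\otimes2}(\Psi_t|\partial h_t|)/\mu_t(\psi_t)^2$. The diagonal terms of this double sum vanish. So it is bounded by a $U$-statistic of order two, with kernel in $[0,\bar A^{10}]$ and conditional mean at most $e^{2\eta}\rho^2Z_{t-1}$.

By averaging over permutations, such a $U$-statistic is an average of means of $\lfloor N/2\rfloor$ i.i.d. terms [12, §5]. Apply Jensen's inequality and the bound $e^x\le1+e^\eta x$ on $[0,\eta]$. Since $e^{3\eta}\rho^2\le\rho$, we get
$$\mathbb E[e^{\lambda Z_t}\mid\mathcal F_{t-1}]\le e^{\lambda\rho Z_{t-1}}\qquad\text{for }0\le\lambda\le\lambda_0:=N/\bar A^{11}. \tag{19}$$
This also holds off $G_{t-1}$, where $Z_t=0$. Likewise $\mathbb EZ_t\le\rho\,\mathbb EZ_{t-1}$.

Let $\Sigma_k=\sum_{t=s+k}^{t_1}Z_t$, an empty sum being $0$. For $s+k\le t_1$, backward induction with (19) gives
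$$\mathbb Ee^{\lambda_0(1-\rho)\Sigma_k}\le\mathbb Ee^{\lambda_0Z_{s+k}}\le e^{\lambda_0\rho^kA^{10}}.$$
Therefore $\mathbb P(\Sigma_k>A^{11}\rho^k)\le e^{-\lambda_0\rho^k}$.

Let $L$ be the least integer with $\bar A^{20}\rho^L\le\epsilon$. Then $1\le L\le n$ and $\rho^L\ge\epsilon/\bar A^{21}$. The event
$$E=\{\Sigma_k\le A^{11}\rho^k\text{ for }0\le k\le L\}$$
fails with probability at most $(n+1)e^{-N\epsilon/\bar A^{32}}$.

**Step 5: increments near $s$.** Let $t\in[t_0,t_1]$ with $k=|t-s|\le L$. By (16) and (18), the event $E\cap G_{t_1}$ is contained in
$$G_{t-1}\cap\{v_t\le A_t^{13}\rho^k\}\in\mathcal F_{t-1}.$$
On this event, $\gamma_t(f_t)$ is conditionally a mean of $N$ centered i.i.d. variables. They are bounded by $A_t^5$ and have variance at most $A_t^5v_t\le A_t^{18}\rho^k$.

Put $x_k=\epsilon\rho^{k/4}/A$. By Bernstein's inequality, the conditional probability that $|\gamma_t(f_t)|>x_k$ is at most
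$$2\exp\Big(-\frac{Nx_k^2}{4A_t^{18}\rho^k}\Big)+2\exp\Big(-\frac{Nx_k}{2A_t^5}\Big)\le2e^{-(k+1)N\epsilon^2/A^{21}}+2e^{-N\epsilon^{5/4}/\bar A^{13}}.$$
Here we used $\rho^{-k/2}e^{-18\delta k}\ge\rho^{-k/4}\ge(k+1)(1-\rho^{1/4})$ and $\rho^k\ge\epsilon/\bar A^{21}$.

We may assume that $e^{-N\epsilon^2/A^{21}}\le1/2$, since otherwise (11) is trivial. The first terms then sum over $t$ to at most $8e^{-N\epsilon^2/A^{21}}$. Outside the exceptional events, these increments contribute at most $4\sum_kx_k\le\epsilon/4$, by (14).

**Step 6: the other increments in the window.** Let $\sum'$ run over $t\in[t_0,t_1]$ with $|t-s|>L$. On $E\cap G_{t_1}$,
$${\sum}'v_t\le\bar A^{11}\rho^L/(1-\rho)+\bar A^2\Sigma_L\le\epsilon/32 .$$
Take $\lambda=N/\bar A^5$. Since $e^x\le1+2x$ on $[0,1]$, on $G_{t-1}$ we have
$$\mathbb E[e^{\lambda\gamma_t|f_t|}\mid\mathcal F_{t-1}]\le e^{2\lambda v_t}.$$
Successive conditioning and Markov's inequality give
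$$\mathbb P\Big({\sum}'1_{G_{t-1}}\big(\gamma_t|f_t|-2v_t\big)>\epsilon/16\Big)\le e^{-\lambda\epsilon/16}.$$
On the rest of $E\cap G_{t_1}$, (14) shows that these increments contribute at most $\epsilon/4$.

**Step 7: times beyond the window.** Suppose that $u:=s+n<T$. The cloud may lose track after time $u$. Even so, $\bar h_T$ is a convex combination of the numbers $h_{u+1}(\xi^i_{u+1})$. Hence
$$|\bar h_T-\bar h_u|\le\sum_{i=1}^N|h_{u+1}(\xi_{u+1}^i)-\bar h_u| .$$
Work on $G_u$, and write $\phi=\phi_u^N$ and $w=\phi|h_u-\bar h_u|$. Since $\Psi_u\ge1$ and $\psi_u\le\bar A$, we have $w\le\bar A^2Z_u$. Moreover,
$$\phi(m(\cdot,z))\,|h_{u+1}(z)-\bar h_u|\le\int\phi(dx)\,m(x,z)\,|h_u(x)-\bar h_u| .$$
The right side is at most $\sigma_+w$, and its $\nu$-integral is $w$.

For $z\in D$, (12) gives $\phi(m(\cdot,z))\ge\kappa\sigma_+/(4\bar A^2)$. So $|h_{u+1}(z)-\bar h_u|\le\bar A^3w$ there.

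On $D^c$, (A2) bounds the conditional density of $\xi^i_{u+1}$ by $\Upsilon\phi(m(\cdot,z))/\phi(\vartheta_{u+1})$. Also $\phi(\vartheta_{u+1})\ge\mu_{u+1}(D)\ge A_{u+1}^{-4}$.

Each summand therefore has conditional mean at most $\bar A^5w$. Since $\mathbb EZ_u\le A^{10}\rho^n$, Markov's inequality gives
$$\mathbb P\big(G_u\cap\{|\bar h_T-\bar h_u|>\epsilon/4\}\big)\le N\bar A^{18}\rho^n/\epsilon .$$

**Conclusion.** Outside the exceptional events, (17) and Steps 5–7 give $|\bar h_T-\bar h_{-1}|\le\epsilon$. The first, second and fourth terms of (11) have appeared above. At most $6(2n+1)+(n+1)+2(2n+1)+1\le30n$ other exponential terms remain. Each is at most $e^{-N\epsilon^{5/4}/\bar A^{32}}$. ∎

## 5. Proofs of Theorems 1 and 2

For the tail bounds we may assume $N^{-1/2}\le\epsilon\le1$, since the other cases are trivial.

**Inequality (1).** Take $\delta=0$, $j=J_t$ and $A$ constant. Let $n=qN$, with the integer $q$ so large that $A^{20}N^{3/2}\rho^{qN}\le e^{-N}$ for all $N$. The first and last terms of (11) are then exponentially small in $N$. In the third term, the inequality $2N\epsilon^{5/4}\ge N\epsilon^2+N^{3/8}$ absorbs the factor $n$. This proves (1).

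**Good windows in regime (S).** Assume (ET), and fix $j$ with $\mathbf P(J_0\le j)>0$. Call $n$ *good* if $J_{s-n-1}\le j$. For good $n$, the first term of (11) is at most $je^{-N/j}$. By the ergodic theorem, there is a stationary $n_s^*\geq1$ such that $[n_1,2n_1]$ contains a good $n$ for every integer $n_1\ge n_s^*$.

Below we take $A=(j/\kappa_j)K_s^{[\delta]}$, which is stationary in $s$.

**Inequality (2).** Take $\delta=\delta_*$. Let $n_1$ be the least integer at least $n^*_s$ with $A^{20}\rho^{n_1/2}\le\epsilon$. Choose a good $n\in[n_1,2n_1]$. Then $\bar A^{20}\rho^n\le\epsilon$.

We have $\rho^{-n_1}\le H_s\epsilon^{-2}$ for a stationary $H_s$. By the choice of $\delta_*$, it follows that $\bar A^{32}\le H'_s\epsilon^{-1/4}$ and $n\le H'_s\log(2/\epsilon)$ for a stationary $H_s'$.

The last term of (11) vanishes because $T=s$. The third is at most $30n\exp(-N\epsilon^{3/2}/H_s')$. The inequality $2N\epsilon^{3/2}\ge N\epsilon^2+\epsilon^{-1/2}$ absorbs the factor $n$ and proves (2).

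**Inequality (3).** Put
$$q=\frac{p+2}{\log(1/\rho)},\qquad n_1=\lceil q\log N\rceil,\qquad\delta=\min\Big\{\delta_*,\frac1{512q}\Big\}.$$
Once $N$ exceeds a stationary threshold $N_s$, we have $\bar A^{32}\le N^{1/4}$ for all $n\in[n_1,2n_1]$. Proposition 5 then applies to each such $n$ and gives
$$\mathbb P\big(\Delta^N_{s,T}(h)>\epsilon\big)\le\pi^N_{s-n-1}(j)+8e^{-N\epsilon^2/A^{21}}+60n_1e^{-N^{1/8}}+N^{-p}. \tag{20}$$
This inequality holds for any $j$ and does not use (ET).

Under (ET), enlarge $N_s$ so that $n_1\ge n_s^*$, and take $n$ good. Values $N\le N_s$ are covered by taking $K_s\ge N_s^p$. This proves the tail bound in (3). Integrating it against $p\epsilon^{p-1}d\epsilon$ on $[0,1]$ gives the moment bound, after enlarging $K_s$.

**(T) implies the uniform rate.** Use (20) with $p=1$, $n=n_1$ and $\epsilon=x/\sqrt N$, where $x\ge1$. The laws of $A$ and $N_s$ do not depend on $s$. So, for every $j$,
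$$\limsup_N\sup_{s,T,h}\mathbf E\,\mathbb P\big(\sqrt N\Delta^N_{s,T}(h)>x\big)\le\limsup_N\sup_t\mathbf E\pi_t^N(j)+8\,\mathbf Ee^{-x^2/A^{21}} .$$
The right side is as small as we wish if we choose $j$ and then $x$ large. The finitely many remaining $N$ are handled by increasing $x$, since $\Delta\le1$. The uniform rate clearly implies uniform consistency.

**Converses.** Lemma 4 gives $\phi_t(D)\ge1/K_t$. For $j\ge2K_t$ it follows that
$$\pi^N_t(j)\le\mathbb P\big(\Delta^N_{t,t}(1_D)>1/(2K_t)\big).$$
Hence (1) and (2) each imply (ET) in their regimes. We also get
$$\mathbf E\pi_t^N(j)\le\mathbf P(2K_0>j)+j\,\mathbf E\mathbb E\Delta^N_{t,t}(1_D).$$
So uniform consistency implies (T). ∎

## 6. Verifying tightness

This section concerns the bootstrap filter, with $g_t\le1$. The first criterion shows that a very weak chance of returning to $D$ is enough.

**Proposition 6.** In regime (U), suppose that $g_t\ge g_->0$ on $D$ for all $t$. Suppose also that, for every $\zeta>0$,
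$$\sup_t\mathbb P\big(\phi^N_tM(D)<e^{-\zeta N}\big)$$
decays exponentially in $N$. Then (ET) holds.

*Proof.* It suffices to consider large $N$. Let $K$ be the constant of Lemma 4. Put $R_t^N=R_t(\phi_t^N)$ and $R_*=8K^2$.

If $R^N_{t-1}\le R$, then $\mu_t(U_t)\ge\mu_t(\ell)\ge1/(KR)$. By the multiplicative Chernoff bounds, $R^N_t\le2R_t(\mu_t)$ except with conditional probability $2e^{-cN/R}$, for a constant $c>0$. With (5), for every $R\ge R_*$,
$$\mathbb P(R^N_t>R/2\mid\mathcal F_{t-1})\le2e^{-cN/R}\qquad\text{on }\{R^N_{t-1}\le R\}. \tag{21}$$
Similarly, $\mathbb P(R_0^N>R_*)\le2e^{-cN/R_*}$.

Fix $G\ge1$ with $\sum_{i\ge0}2e^{-cG2^i}\le1/2$. Put $G'=\lceil KG/g_-\rceil$ and $\zeta=c/(2G'R_*)$. If the first $G'$ particles at time $u+1$ lie in $D$, then $R^N_{u+1}\le N/G$. By repeated use of (21), $R^N$ then reaches $[0,R_*]$ within $\lceil\log_2N\rceil$ more steps, with probability at least $1/2$.

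Call the block of times $(u,u+N]$ *active* if $\phi_u^NM(D)\ge e^{-\zeta N}$. Call it *successful* if $R^N\le R_*$ at some time in it. Given $\mathcal F_u$, an active block succeeds with probability at least $p=\frac12e^{-\zeta G'N}$.

Let $I=2\lceil N/p\rceil$. For $t\ge IN$, consider the $I$ consecutive blocks ending at $t$. If $R_t^N>R_*$, one of three events occurs.

- More than half of the blocks are inactive. By Markov's inequality, this has probability at most $2\sup_u\mathbb P(\phi^N_uM(D)<e^{-\zeta N})$.
- At least half are active and none succeeds. This has probability at most $(1-p)^{I/2}\le e^{-N}$.
- The process $R^N$ leaves $[0,R_*]$ during these blocks. By (21), this has probability at most $2INe^{-cN/R_*}=O(N^2e^{-cN/(2R_*)})$.

For $t<IN$, use the bound on $R^N_0$ and the last estimate. Thus $\sup_t\mathbb P(R^N_t>R_*)$ decays exponentially. Since $R_t^N\le R_*$ implies $\phi^N_t(C)\ge1/R_*$, (ET) follows. ∎

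For the other criteria we use a drift condition on the signal.

**(L)** There is a function $W\ge1$, each of whose sublevel sets lies in some $C_j$, such that $\chi(W)\le b$ and $MW\le bW^\lambda$ for some $b\ge1$ and $\lambda\in(0,1)$.

Let $W_t^*=\max_iW(\xi^i_t)$. Under (L), $\mathbb EW_0^*\le Nb$ and $\mathbb EW^*_t\le Nb(\mathbb EW^*_{t-1})^\lambda$. So, whatever the observations,
$$\sup_t\mathbb EW^*_t\le(Nb)^{1/(1-\lambda)}. \tag{22}$$

**Proposition 7.** Assume (S) and (L). Let $w_t\ge0$ be stationary with $\mathbf E\log(1+w_0)<\infty$.

**(a)** Let $0\le V\le bW$, with each sublevel set of $V$ inside some $C_j$, and let $a\in(0,1)$. Suppose that there are sets $\mathcal S_v$, $v\ge0$, such that $\chi(\mathcal S_0)\ge4/5$ and
$$V(x)\le v\ \Rightarrow\ M(x,\mathcal S_v)\ge\tfrac45,\qquad\quad V(z)>av+w_t\ \Rightarrow\ g_t(z)\le\tfrac16\inf_{\mathcal S_v}g_t .$$
Then (ET) holds.

**(b)** If $g_t\ge e^{-w_t}W^{-\theta}$ with $\theta>0$ and $\lambda(1+\theta)<1$, then (T) holds.

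*Proof.* (a) Suppose that $\phi^N_{t-1}(V\le v)\ge1/2$. Each new particle lies in $\mathcal S_v$ with conditional probability at least $2/5$. So at least $N/3$ of them do, except with probability $e^{-N/113}$. In that case
$$\phi^N_t(V>av+w_t)\le\frac{N/6}{N/3}=\frac12.$$
The same argument applies at $t=0$ with $v=0$.

Choose $k=O(N)$ with $a^kbe^N\le1$. If $t\ge k$, start at time $t-k$ with $v=be^N$. By (22), this starting bound fails with exponentially small probability. If $t<k$, start at time $0$. Iteration gives
$$\phi^N_t\Big(V\le1+\sum_{i\ge0}a^iw_{t-i}\Big)\ge\frac12,$$
except with probability exponentially small in $N$, uniformly in $t$. The series is stationary and almost surely finite, so (ET) holds.

(b) Let $\bar W_t=N^{-1}\sum_iW(\xi^i_t)$ and $a=\lambda(1+\theta)$. Jensen's inequality gives $N^{-1}\sum_ig_t(\xi^i_t)\ge e^{-w_t}\bar W_t^{-\theta}$. Hence $\phi^N_t(W)\le e^{w_t}\bar W_t^{1+\theta}$, and
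$$\mathbb E\bar W_{t+1}\le b\,\mathbb E\big[\phi_t^N(W)^\lambda\big]\le b\,e^{w_t}(\mathbb E\bar W_t)^a .$$
Therefore $\log\mathbb E\bar W_t\le\sum_{i\ge0}a^i(\log b+w_{t-1-i})$. So $\mathbb E[\phi^N_t(W)^\lambda]$ is bounded by a stationary sequence that does not depend on $N$. Markov's inequality gives (T). ∎

### Proof of Corollary 3

Take the $C_j$ to be increasing centered balls with $\chi(D)>0$. Normalize each likelihood as displayed below, so that $g_t\le 1$. Then (A1) and (A2) hold. We may take $c_t$ to be a constant multiple of $\inf_Dg_t$, and the assumptions on the data give the required condition on $c_t$.

In parts 1, 2 and 4, $g_t(x)=k(Y_t-Hx)$, where $k\le1$ is a multiple of the noise density. Then
$$g_t(z)\,Q_{t,t+d-1}1(z)=E\,\Phi\big((Y_t,\dots,Y_{t+d-1})-\mathcal Oz-\Xi\big).$$
Here $\Phi=k^{\otimes d}$ vanishes at infinity, $\mathcal O$ is the injective observability matrix, and the expectation is over a Gaussian vector $\Xi$ whose law does not depend on $z$. Thus $\alpha_t(j,d)\to0$, uniformly over bounded data.

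In part 3, put $l_t=\log Y_t^2$ and $\varphi(u)=u+e^{-u}-1$. Then $g_t(x)=e^{-\varphi(x-l_t)/2}$ vanishes at infinity, so $\alpha_t(j,1)\to0$. It remains to prove tightness in each case.

If $F$ has spectral radius less than $1$, choose a Euclidean norm $\|\cdot\|$ in which $F$ is a strict contraction. For small $\tau>0$, the function $W(x)=e^{\tau\|x\|^2}$ satisfies (L). Also $M(x,D)\ge W(x)^{-q}/q$ for some $q$.

**Part 1, stable case.** We have $\phi^N_tM(D)\ge(W^*_t)^{-q}/q$. By (22) and Markov's inequality, Proposition 6 applies.

**Part 1, $F=H=I$.** Let $|Y_t|\le\bar y$ and let $N$ be large. Put $r_t=\min_i|\xi^i_t|$, $\bar r_t=\max(r_t,\log2N)$ and $\bar r_{-1}=\log2N$. Comparing weights with that of the particle nearest the origin gives
$$\phi_t^N\big(|x|>\bar r_t+2\bar y+1+u\big)\le Ne^{-\bar r_t(1+u)}\le\tfrac12e^{-u}\qquad(u\ge0).$$
So a new particle has norm at most $\bar r_t-1$ with probability bounded away from zero. Its excess over $\bar r_t$ also has a uniform exponential tail. Hence, for some $c>0$ and all $t\ge-1$,
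$$\mathbb P\big(|\xi^i_{t+1}|>\bar r_t+u\mid\mathcal F_t\big)\le e^{-2c(u+2)}\qquad(u\ge-1).$$
Take $\theta=cN$. Conditional independence of the particles gives
$$\mathbb E[e^{\theta(r_{t+1}-\bar r_t)}\mid\mathcal F_t]\le e^{-\theta}+e^{-3\theta}\le\tfrac12.$$
Thus $\mathbb Ee^{\theta\bar r_{t+1}}\le\frac12\mathbb Ee^{\theta\bar r_t}+(2N)^\theta$, and so $\mathbb P(\bar r_t>1+\log2N)\le2e^{-cN}$. Off this event, $\phi_t^NM(D)\ge e^{-O(\log^2N)}$. Proposition 6 applies.

**Part 2.** We may assume $a>0$. Apply Proposition 7(a) with
$$V(x)=|Hx|,\qquad \mathcal S_v=\{V\le av+b'\},\qquad w_t=b'+2|Y_t|+2,$$
where $b'$ is large. If $V(z)>av+w_t$, then $|Y_t-Hz|\ge2+\sup_{x\in\mathcal S_v}|Y_t-Hx|$. Hence $g_t(z)\le e^{-2}\inf_{\mathcal S_v}g_t$, and $e^{-2}<1/6$.

**Part 3.** Fix $a,\theta\in(F,1)$. For large $b'$, put
$$V(x)=\max(x,e^{-\theta x}),\qquad \mathcal S_v=\big[-(F/\theta)\log(1+v)-b',\ Fv+b'\big].$$
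The conditions on $\chi$ and $M$ in Proposition 7(a) hold.

Let $P$ denote quantities, changing from place to place, that do not depend on $v$ and are at most $Be^{B|l_t|}$ for a constant $B$. By Young's inequality, for $x\in\mathcal S_v$,
$$\varphi(x-l_t)\le Fv+P+P(1+v)^{F/\theta}\le av+P .$$
So $g_t(z)>\frac16\inf_{\mathcal S_v}g_t$ implies $\varphi(z-l_t)\le av+P$. Since $\varphi(u)\ge\max(u,e^{-u}/2)-1$, this gives
$$z\le av+P,\qquad e^{-\theta z}\le\big(P(1+v)\big)^\theta\le av+P .$$
Proposition 7(a) applies with $w_t=Be^{B|l_t|}$.

**Part 4.** For every $\theta>0$ there is a constant $B$ with $-\log g_t\le B+B\log(1+|Y_t|)+\theta\log W$. Proposition 7(b) applies. ∎

## 7. Sharpness and remaining questions

The condition on $\alpha_t$ cannot be replaced by geometric ergodicity of the signal.

**Proposition 8.** Let $g_t\equiv1$, $\chi=\mathcal N(0,1)$ and $M(x,\cdot)=\mathcal N(ax,1-a^2)$, with $0<a<1$. For the bootstrap filter, (1) fails for every $K$, even when $s=T$.

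*Proof.* Fix a large $k$. Put $q_0=a^{3k}$, and $q_t=(t/k)^2$ for $1\le t\le k$. Mark $\lceil q_0N\rceil$ of the initial particles. They all exceed $2a^{-k}$ with probability at least $\exp(-O(a^k)N-o(N))$.

Let offspring inherit marks. The weights are equal, so the genealogy is independent of the initial positions and the Gaussian innovations. Write $\mathrm{kl}$ for relative entropy between Bernoulli laws. By Stirling's formula, the number of marked particles equals $\lceil q_tN\rceil$ at every time $t\le k$ with probability
$$\exp\Big(-N\sum_{t=1}^k\mathrm{kl}(q_t\|q_{t-1})+o(N)\Big).$$
The first summand is at most $q_1\log(1/q_0)=O(1/k)$. For $t\ge2$,
$$\mathrm{kl}(q_t\|q_{t-1})\le\frac{(q_t-q_{t-1})^2}{q_{t-1}(1-q_{t-1})}\le\frac9{k(k-t+1)} .$$
The sum is therefore $O(\log k/k)$.

On these two events, every particle at time $k$ is marked. Each is at least $2$ plus a centered Gaussian of variance at most $1$, and so is positive with probability above $0.97$. By Markov's inequality, $\phi^N_k(0,\infty)\ge0.9$ with conditional probability at least $0.7$. But $\phi_k(0,\infty)=1/2$. Hence
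$$\liminf_N\frac1N\log\mathbb P\big(\Delta^N_{k,k}(1_{(0,\infty)})>1/3\big)\ge-O(\log k/k).$$
This contradicts (1) when $k$ is large. ∎

The constant in (2) must in general depend on $s$. In the scalar Gaussian model with its own data, the Kalman means are almost surely unbounded and the Kalman variances are bounded. The particles, however, satisfy (22) whatever the data. So for each $N$ there are times $s$ at which, for a suitable $h$, the error exceeds $1/2$ with probability at least $1/2$.

Three questions are not settled here.

- Can the remainder $N^{-p}$ in (3) be removed?
- Which moments of $K_s$ are finite? This would give $L^p$ rates averaged over the data.
- Does (T) hold for every stable observable linear Gaussian model with its own unbounded data?
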